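\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\RT}{\mathbb{RT}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of the complete 3D diagram]{A short proof of the complete 3-dimensional Blaschke-Santal\'o diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A10, 52A40}
\keywords{Inradius, circumradius, width, diameter, complete system of inequalities, Blaschke-Santal\'o diagram}

\begin{abstract}
Brandenberg and Gonz\'alez Merino showed that nine inequalities determine the possible values of the inradius, width, diameter and circumradius of a planar convex body. We give a short and elementary proof that these inequalities are valid and that they form a complete system.
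\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\CK^2$ be the family of planar \emph{convex bodies}, by which we mean compact convex subsets of $\R^2$ with more than one point. For $K\in\CK^2$, the \emph{inradius} $r(K)$ is the largest radius of a disc inside $K$, and the \emph{circumradius} $R(K)$ is the smallest radius of a disc covering $K$. The \emph{width} $w(K)$ and the \emph{diameter} $D(K)$ are the minimum and the maximum, over all directions, of the breadth of $K$.

Which quadruples of numbers occur as the four radii of one body? A list of inequalities which is both necessary and sufficient for this is called a \emph{complete system}.

\medskip

Questions of this kind go back to Blaschke \cite{Bl}. Santal\'o \cite{Sa} posed them for triples of planar magnitudes and settled, among others, the triple $(r,D,R)$. The triples $(w,D,R)$ and $(r,w,R)$ were settled by Hern\'andez Cifre and Segura Gomis \cite{HCS}, and $(r,w,D)$ by Hern\'andez Cifre \cite{HC}. Brandenberg and Gonz\'alez Merino \cite{BG} then found a complete system for all four radii. It consists of six earlier inequalities and three new ones: two upper bounds and one lower bound for the width. Later work treats other magnitudes \cite{Go}, euclidean 3-space \cite{BGR1} and normed spaces \cite{BGR2}. We know of no second proof of the result of \cite{BG}.

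In \cite{BG} the upper bounds come from a deformation in five steps, prepared by three technical lemmas. The lower bound comes from another deformation, which has to follow several patterns of tangency. For completeness, the boundary of the diagram is assembled from ten vertices, seventeen edges and nine facets.

\medskip

The proof below differs in each of these three parts.
\begin{itemize}
\item Both upper bounds are read off from a single triangle. The inball has three corners around it, and the two ends of a diameter leave one of them free. We draw the tangents to the inball from a point of $K$ in the free corner (Lemma \ref{lem:triangle}).
\item The lower bound is a direct estimate in coordinates adapted to the width. One comparison point controls the height of the incenter.
\item Completeness needs only four constructions. In each of them it is enough to estimate the radii, because the inequalities themselves and the intermediate value theorem give the exact values.
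\end{itemize}

Several ideas are taken from \cite{BG}. These are the use of outer parallel bodies (credited there to earlier work of Brandenberg), Minkowski combinations with a body of constant width, and the extremal triangles, pentagons and bent isosceles triangles. The same holds for the general plan of comparing $K$ with a triangle around its inball, or with its inball together with three points of its circumcircle. No result of \cite{BG} is assumed.

\medskip

We write $\B$ for the unit disc, $\Sp$ for the unit circle, and $e(\chi):=(\cos\chi,\sin\chi)$. Points carry upper indices and coordinates lower ones. We will use that
\begin{equation}\label{eq:chord}
\|e(\chi)+e(\psi)\|=2\cos\frac{\chi-\psi}{2}\qquad\text{if }|\chi-\psi|\le\pi .
\end{equation}
The support function of $K$ is $h_K(u):=\max_{x\in K}u^Tx$, and the \emph{breadth} of $K$ in direction $u\in\Sp$ is $h_K(u)+h_K(-u)$. All four radii are monotone under inclusion and continuous in the Hausdorff metric. Support functions add under Minkowski addition. Hence $w(K+L)\ge w(K)+w(L)$, with equality if $L$ has constant width.

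Two classical propositions are needed. For the first see \cite{BF} or \cite[Theorem 2.3]{BK}.

\begin{prop}\label{prop:opt}
Let $K\in\CK^2$.
\begin{enumerate}[a)]
\item If $K\subset\B$, then $R(K)=1$ if and only if $0\in\conv\{q^1,q^2,q^3\}$ for some $q^1,q^2,q^3\in K\cap\Sp$.
\item If $c+r\B$ is an inball of $K$ and $r>0$, then there are $u^1,u^2,u^3\in\Sp$ with $h_K(u^i)=c^Tu^i+r$ and $0\in\conv\{u^1,u^2,u^3\}$.
\end{enumerate}
\end{prop}

In both parts the three unit vectors may repeat. If no two of them are antipodal, however, they cut $\Sp$ into three open arcs shorter than $\pi$, and the negative of each vector lies in the arc between the other two.

\begin{prop}\label{prop:height}
Let a triangle of inradius $r$ have the angle $\xi$ and the height $H$ at a vertex $x$, and let $a$ be the length of the opposite edge. Then
\[
H\le r+\frac{r}{\sin(\xi/2)}\qquad\text{and}\qquad H=2r+\frac{2r^2}{a}\cot\frac{\xi}{2}.
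\]
The first relation is an equality if the two edges at $x$ are equally long. If $a$ is the largest edge length, then $H$ is the width of the triangle.
\end{prop}

Indeed, $x$ has distance $r/\sin(\xi/2)$ from the incenter, and $aH$ is $r$ times the perimeter $2a+2r\cot(\xi/2)$. The width of a triangle is its smallest height.

\medskip

Section \ref{s:diagram} introduces the diagram, and Section \ref{s:ineq} states the inequalities and their completeness. The extremal bodies are constructed in Section \ref{s:facets}. The main results are proved in Section \ref{s:proofs}, and Section \ref{s:final} contains two remarks.

\section{Main ideas for filling the diagram}\label{s:diagram}

The \emph{3-dimensional Blaschke-Santal\'o diagram} is the image of $\CK^2$ under
\[
f(K):=\left(\frac{r(K)}{R(K)},\frac{w(K)}{2R(K)},\frac{D(K)}{2R(K)}\right).
\]
Since $f$ is invariant under similarities, we may normalize $R(K)=1$. We call a triple $(r,w,D)$ \emph{attained} if some $K\in\CK^2$ has $R(K)=1$, $r(K)=r$, $w(K)=w$ and $D(K)=D$. The diagram thus consists of the points $(r,w/2,D/2)$ with $(r,w,D)$ attained. The disc $\B$ attains $b:=(1,2,2)$.

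\begin{lem}\label{lem:fill}
\begin{enumerate}[a)]
\item If $y$ is attained, then so is every point of the segment $[y,b]$.
\item Let $K_0\subset K_1$ be bodies with the same diameter and circumradius. Then every number in $[r(K_0),r(K_1)]$ is the inradius of a body $K$ with $K_0\subset K\subset K_1$, and $K$ shares that diameter and circumradius.
\end{enumerate}
\end{lem}

\begin{proof}
Adding $\varepsilon\B$ to a body raises its support function on $\Sp$ by $\varepsilon$. It therefore raises $r$ and $R$ by $\varepsilon$, and $w$ and $D$ by $2\varepsilon$. So if $K$ attains $y$, then $(1-\lambda)K+\lambda\B$ attains $(1-\lambda)y+\lambda b$ for $\lambda\in[0,1]$. For b), apply the intermediate value theorem to the inradius of $(1-\lambda)K_0+\lambda K_1$.
\end{proof}

Four of the nine inequalities are linear and are equalities at $b$, so a ray from $b$ never crosses the planes which they define. By Lemma \ref{lem:fill}\,a), bodies have to be found only for the other five.

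\section{Main inequalities}\label{s:ineq}

We keep the labels of \cite{BG} and write $r,w,D,R$ for the radii of $K$. The first six inequalities are older; see \cite{Sa}, \cite{Ju} for $(ib_3)$, and \cite{HCS} for $(lb_2)$. Their proofs are short and are included in Section \ref{s:proofs}.

\begin{prop}\label{prop:known}
Every $K\in\CK^2$ satisfies
\begin{align}
2r&\le w, \tag{$lb_1$}\label{lb1}\\
D&\le 2R, \tag{$ib_1$}\label{ib1}\\
w&\le r+R, \tag{$ub_1$}\label{ub1}\\
r+R&\le D, \tag{$ib_2$}\label{ib2}\\
\sqrt3\,R&\le D, \tag{$ib_3$}\label{ib3}\\
(4R^2-D^2)D^4&\le 4w^2R^4. \tag{$lb_2$}\label{lb2}
\end{align}
\end{prop}

The next three theorems are the results of \cite{BG} which we prove anew.

\begin{thm}\label{thm:lower}
Every $K\in\CK^2$ satisfies
\begin{equation}\tag{$lb_3$}\label{lb3}
w\ge 2D\sqrt{1-\frac{D^2}{4R^2}}\,
\cos\left[\arccos\frac{D}{2(D-r)}+\arccos\frac{D}{2R}-\arcsin\frac{r}{D-r}\right].
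\end{equation}
\end{thm}

\begin{thm}\label{thm:upper}
Every $K\in\CK^2$ satisfies
\begin{align}
w&\le r\left(1+\frac{2\sqrt2\,R}{D}\sqrt{1+\sqrt{1-\frac{D^2}{4R^2}}}\,\right), \tag{$ub_2$}\label{ub2}\\
w&\le 2r\left(1+\frac{2rR}{D^2}\left(1+\sqrt{1-\frac{D^2}{4R^2}}\,\right)\right). \tag{$ub_3$}\label{ub3}
\end{align}
\end{thm}

\begin{thm}\label{thm:complete}
Let $P$ be the set of all $(r,w,D)\in[0,\infty)^3$ which satisfy the nine inequalities with $R=1$. Then $P$ is exactly the set of attained triples.
\end{thm}

From now on $R=1$. The inequalities \eqref{ib1}, \eqref{ib2} and \eqref{ib3} confine $(r,D)$ to the range
\begin{equation}\label{eq:range}
\sqrt3\le D\le 2,\qquad 0\le r\le D-1.
\end{equation}
There $\rho:=D-r$ satisfies $\rho\ge1\ge D/2\ge r$, so all expressions above are defined and continuous. We write
\[
D=2\cos\theta=2\sin\gamma,\qquad \theta\in[0,\pi/6],\qquad \gamma=\pi/2-\theta,
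\]
and put
\[
\alpha:=\arccos\frac{D}{2\rho},\qquad \beta:=\arcsin\frac{r}{\rho}-\alpha,\qquad t:=\rho\sin\alpha-\sin\theta .
\]
For fixed $D$ consider the functions
\begin{gather*}
W(\omega):=\sin(3\theta-\omega)+\sin(\theta+\omega)=2\sin(2\theta)\cos(\theta-\omega),\\
U_2(r):=r+\frac{r}{\sin(\gamma/2)},\qquad U_3(r):=2r+\frac{2r^2}{D}\cot\frac{\gamma}{2}.
\end{gather*}
Since $\sqrt{1-D^2/4}=\sin\theta=\cos\gamma$, the inequalities \eqref{lb2}, \eqref{lb3}, \eqref{ub2} and \eqref{ub3} become, in this order,
\[
w\ge W(0),\qquad w\ge W(\beta),\qquad w\le U_2(r),\qquad w\le U_3(r).
\]
Note that $W$ increases on $[0,\theta]$ to its maximum $W(\theta)=2\sin(2\theta)$.

\begin{lem}\label{lem:angles}
In the range \eqref{eq:range} the following hold.
\begin{enumerate}[a)]
\item $t\ge0$, \ $\rho^2=1+t^2+2t\sin\theta$, \ and \ $r=\sin(\theta+\beta)+t\cos\beta$.
\item If $\beta\le0$, then $W(\beta)\le W(0)$ and $r\le t+\sin\theta$.
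\item If $\beta\ge0$, then $t\le1$.
\item If $\beta>\theta$, then $2r>W(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By definition,
\[
\rho\cos\alpha=\cos\theta,\qquad \rho\sin\alpha=t+\sin\theta,\qquad \rho\sin(\alpha+\beta)=r,
\]
where $0\le\alpha+\beta\le\pi/2$. As $\rho\ge1$, we have $\theta\le\alpha<\pi/2$, and so $t\ge0$. Adding the squares of the first two equations and expanding the third gives the rest of a). If $\beta\le0$, then $\theta\le\theta-\beta\le\pi$ and $r\le\rho\sin\alpha$. If $\beta\ge0$, then $t\le\rho\sin\alpha\le r\le1$. If $\beta>\theta$, then $2\theta<\theta+\beta\le\pi/2$, and a) gives $r>\sin(2\theta)$.
\end{proof}

\section{The facets of the diagram}\label{s:facets}

Throughout this section $(r,w,D)$ is a point of $P$ with $r>0$. We show that it is attained whenever one of \eqref{ub3}, \eqref{ub2}, \eqref{lb2}, \eqref{lb3}, \eqref{ib3} is an equality. The validity of the nine inequalities is used freely here. Its proof in Section \ref{s:proofs} does not depend on this section.

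\subsection{The upper facets}

Let $p^1:=-e(\theta)$, $p^2:=e(-\theta)$, $p^3:=e(3\theta)$, and
\[
T_\chi:=\conv\{p^1,p^2,e(\chi)\},\qquad 3\theta\le\chi\le\pi/2 .
\]
The point $-p^1$ lies on the arc from $p^2$ to $e(\chi)$, so $0\in T_\chi$ and $R(T_\chi)=1$. By \eqref{eq:chord},
\[
\|e(\chi)-p^2\|\le\|e(\chi)-p^1\|\le D=\|p^1-p^2\|,
\]
so $D(T_\chi)=D$. The angle at $e(\chi)$ is $\gamma$ by the inscribed angle theorem. We name the two extreme members of the family $I:=T_{3\theta}$ and $J:=T_{\pi/2}$. Proposition \ref{prop:height} gives
\begin{equation}\label{eq:T}
w(T_\chi)=\sin\theta+\sin\chi=U_3(r(T_\chi)),\qquad w(J)=U_2(r(J)).
\end{equation}
(If $\theta=0$, then $I$ is a segment, for which \eqref{eq:T} is trivial.)

We draw two conclusions. First, $U_3(r)\ge w\ge W(0)=w(I)=U_3(r(I))$. Moreover, $0\in I$, and the edges of $I$ are chords of length at most $D$, so that $\sin(\theta)\B\subset I$. Hence
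\begin{equation}\label{eq:rI}
r\ge r(I)\ge\sin\theta .
\end{equation}
Second, $U_3(r)/r$ is strictly increasing in $r$, $U_2(r)/r$ is constant, and the two agree at $r(J)$. Hence
\begin{equation}\label{eq:rJ}
U_3(r)-U_2(r)\text{ has the same sign as }r-r(J).
\end{equation}

\begin{lem}\label{lem:ub3}
If $w=U_3(r)$, then $(r,w,D)$ is attained.
\end{lem}

\begin{proof}
By \eqref{eq:rI}, \eqref{ub2} and \eqref{eq:rJ} we have $r(I)\le r\le r(J)$. So some $T_\chi$ has inradius $r$, and its width is $w$ by \eqref{eq:T}.
\end{proof}

\begin{lem}\label{lem:ub2}
If $w=U_2(r)$, then $(r,w,D)$ is attained.
\end{lem}

\begin{proof}
Let $s:=\sin(\gamma/2)$. From \eqref{ub3} and \eqref{eq:rJ} we get $r\ge r(J)$, and from \eqref{ub1} we get $r\le s$. Let $v:=e(\pi/2)$ be the apex of $J$, and put
\[
z^1:=-e(\gamma/2),\qquad z^2:=e(-\gamma/2),\qquad Q:=\conv(J\cup\{z^1,z^2\}).
\]
The polygon $Q$ is symmetric about the vertical axis, and $R(Q)=1$.

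As $\gamma/2\ge\theta$, the points $z^1,z^2$ lie on the lower arc from $p^1$ to $p^2$. Any two points of this arc have distance at most $D$. The reflection in the line $\R z^1$ exchanges $v$ and $p^2$, so $\|v-z^2\|=\|v-z^1\|=\|p^2-z^1\|\le D$. Thus $D(Q)=D$.

The function $e(\chi)^T(v-z^1)=\sin\chi+\cos(\chi-\gamma/2)$ is concave on $[\gamma/2,\pi/2]$ and equals $1+s$ at both ends, so it is at least $1+s$ on this interval. By the same reflection, $e(\chi)^T(p^2-z^1)\ge1+s$ on $[-\theta,\gamma/2]$. Up to the symmetry of $Q$ this covers all directions, and therefore $w(Q)\ge1+s=U_2(s)$.

The lines through $v,p^1$, through $v,p^2$ and through $z^1,z^2$ all have distance $s$ from $0$. They bound a triangle $J'\supset Q$ which is homothetic to $J$ and has inradius $s$.

Now choose $\lambda\in[0,1]$ with $r=(1-\lambda)r(J)+\lambda s$, and let $K:=(1-\lambda)J+\lambda Q$. Since $J\subset K\subset Q$, we have $R(K)=1$ and $D(K)=D$. Since $K$ lies in $(1-\lambda)J+\lambda J'$, a homothet of $J$ with inradius $r$, we have $r(K)\le r$. The linearity of $U_2$ and \eqref{ub2} give
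\[
U_2(r)\le(1-\lambda)w(J)+\lambda w(Q)\le w(K)\le U_2(r(K))\le U_2(r).
\]
Hence $w(K)=w$ and $r(K)=r$.
\end{proof}

\subsection{The lower facets}

\begin{lem}\label{lem:lb}
If $w=\max\{W(0),W(\beta)\}$, then $(r,w,D)$ is attained by a body containing $I$.
\end{lem}

\begin{proof}
As $2r\le w\le W(\theta)$, Lemma \ref{lem:angles}\,d) shows that $\beta\le\theta$. By part b) of that lemma, $w=W(\omega)$ with $\omega:=\max\{\beta,0\}\in[0,\theta]$. Let $n:=(-\sin\omega,\cos\omega)$. The strip
\[
\Sigma:=\{x\in\R^2:\ -\sin(\theta+\omega)\le n^Tx\le\sin(3\theta-\omega)\}
\]
has width $w$. It contains $I$, because $p^2$ and $p^3$ lie on its two boundary lines and $n^Tp^1=-\sin(\theta-\omega)$.

Put $k:=t$ if $\beta\ge0$, and $k:=r-\sin\theta$ otherwise, and let $c:=(0,k)$. By Lemma \ref{lem:angles}\,a), b) and \eqref{eq:rI},
\[
0\le k\le t\qquad\text{and}\qquad n^Tc-r=k\cos\omega-r=-\sin(\theta+\omega).
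\]
So the disc $c+r\B$ touches the lower line of $\Sigma$, and it lies in $\Sigma$ since $2r\le w$. In particular,
\[
k\cos\omega+r\le\sin(3\theta-\omega)\le\sin(\pi/2-\omega)=\cos\omega .
\]
This gives $k+r\le1$, that is, $c+r\B\subset\B$. Furthermore,
\[
\|c-p^3\|^2\le\|c-p^1\|^2=\|c-p^2\|^2=1+k^2+2k\sin\theta\le\rho^2=(D-r)^2 .
\]
Hence $L:=\conv(I\cup(c+r\B))$ has circumradius $1$ and diameter $D$. It lies in $\Sigma$, and $r(I)\le r\le r(L)$. Lemma \ref{lem:fill}\,b) provides a body $K$ between $I$ and $L$ with $r(K)=r$. Then $w(K)\le w$ because $K\subset\Sigma$, and $w(K)\ge w$ by \eqref{lb2} and \eqref{lb3}.
\end{proof}

\subsection{The facet of Jung's inequality}

\begin{lem}\label{lem:jung}
If $D=\sqrt3$, then $(r,w,D)$ is attained.
\end{lem}

\begin{proof}
Here $I$ is equilateral. The Reuleaux triangle $\RT:=\bigcap_{i=1}^3(p^i+\sqrt3\,\B)$ has constant width $\sqrt3$ and circumball $\B$, and it contains every body $L\supset I$ of diameter $\sqrt3$. By \eqref{ub1} and \eqref{ib2} we have $w\le r+1\le\sqrt3$, and likewise $r(\RT)=\sqrt3-1$. So $\RT$ settles the case $w=\sqrt3$. Assume $w<\sqrt3$.

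Let $w_0:=\max\{W(0),W(\beta)\}\le w$. Since $2r\le2\sqrt3-2<3/2=W(0)$, the point $(r,w_0,\sqrt3)$ belongs to $P$. By Lemma \ref{lem:lb} it is attained by a body $L\supset I$. For $\nu\in[0,1]$ let $L_\nu:=(1-\nu)I+\nu L$, so that $w(L_\nu)\le w_0\le w$, and put
\[
K_\nu:=(1-\lambda_\nu)L_\nu+\lambda_\nu\RT,\qquad
\lambda_\nu:=\frac{w-w(L_\nu)}{\sqrt3-w(L_\nu)}\in[0,1).
\]
These bodies depend continuously on $\nu$. They lie between $I$ and $\RT$, so they have circumradius $1$ and diameter $\sqrt3$. They all have width $w$, because $\RT$ has constant width.

As $K_1\supset L$, we have $r(K_1)\ge r$. On the other hand,
\[
h_{K_0}(-p^i)=\tfrac12(1-\lambda_0)+(\sqrt3-1)\lambda_0=w-1,\qquad i=1,2,3.
\]
So $K_0$ lies in an equilateral triangle of inradius $w-1\le r$. Hence $r(K_\nu)=r$ for some $\nu$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Until the proof of Theorem \ref{thm:complete}, $K$ is a body with $R(K)=1$, and $r,w,D$ are its other radii. We begin with the linear inequalities, which place $(r,D)$ in the range \eqref{eq:range}.

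\begin{proof}[Proof of Proposition \ref{prop:known}, except \eqref{lb2}]
The inequalities \eqref{lb1} and \eqref{ib1} are obvious. Let $K\subset\B$, let $c+r\B$ be an inball, and take $q^i$ and $u^i$ from Proposition \ref{prop:opt}. Either two of the $q^i$ are antipodal, or two of them bound an arc of length between $2\pi/3$ and $\pi$. This gives \eqref{ib3}. Some $q^i$ has $c^Tq^i\le0$, whence $D\ge\|c-q^i\|+r\ge1+r$. If $r>0$, some $u^i$ has $c^Tu^i\le0$, whence $w\le h_K(u^i)+h_K(-u^i)\le r+1$. If $r=0$, then $w=0$.
\end{proof}

The next lemma contains both upper bounds.

\begin{lem}\label{lem:triangle}
If $w>2r$, then there is a triangle of inradius $r$ with a vertex at which the height is at least $w$, the angle is at least $\gamma$, and the opposite edge has length at least $D$.
\end{lem}

\begin{proof}
Since $w>0$, we have $r>0$. Translate $K$ so that $r\B$ is an inball, and take $u^1,u^2,u^3$ from Proposition \ref{prop:opt}\,b). No two of them are antipodal, as $w>2r$, so they cut $\Sp$ into three open arcs. For $y\in K$ the set
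\[
A(y):=\{u\in\Sp:\ u^Ty>r\}
\]
is empty or an open arc shorter than $\pi$. It contains none of the $u^i$, and thus lies within one of the three arcs.

Let $p,q\in K$ with $\|p-q\|=D$. One of the three arcs meets neither $A(p)$ nor $A(q)$. Call it $\Gamma$, and number the $u^i$ so that $\Gamma$ has the ends $u^1,u^2$. Then $-u^3\in\Gamma$. Choose $x\in K$ minimizing $(u^3)^Tx$. The breadth of $K$ in direction $u^3$ is
\[
H:=r-(u^3)^Tx\ge w>2r .
\]
Hence $-u^3\in A(x)$, and therefore $A(x)\subset\Gamma$. In particular $x\ne p,q$.

The ends $v^1,v^2$ of $A(x)$ are the outer normals of the two tangents from $x$ to $r\B$. Since $-u^3$ lies strictly between them,
\[
T:=\{y\in\R^2:\ (v^1)^Ty\le r,\ (v^2)^Ty\le r,\ (u^3)^Ty\le r\}
\]
is a triangle with inball $r\B$, vertex $x$, and height $H$ at $x$. The vectors $v^1,v^2$ lie in the closure of $\Gamma$, which misses the open sets $A(p)$ and $A(q)$. This means that $p,q\in T$.

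Let $\xi_0:=\angle pxq$. The segment $[p,q]$ is a longest edge of $\conv\{p,x,q\}$. If $\xi_0<\gamma$, this triangle would be acute, and the smallest disc containing it would have radius $D/(2\sin\xi_0)>1=R(K)$. Hence $\xi_0\ge\gamma$, and the angle of $T$ at $x$ is at least $\xi_0$.

The rays from $x$ through $p$ and $q$ meet the opposite edge of $T$ in points $p'=x+\lambda(p-x)$ and $q'=x+\mu(q-x)$ with $\lambda,\mu\ge1$. The numbers $(p-x)^T(p-q)$ and $(q-x)^T(q-p)$ add up to $D^2$, and they are non-negative because $[p,q]$ is a longest edge. So
\[
(p'-q')^T(p-q)=\lambda(p-x)^T(p-q)+\mu(q-x)^T(q-p)\ge D^2,
\]
which gives $\|p'-q'\|\ge D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Both $U_2(r)$ and $U_3(r)$ are at least $2r$, so we may assume $w>2r$. Proposition \ref{prop:height}, applied to the triangle of Lemma \ref{lem:triangle}, gives $w\le H\le\min\{U_2(r),U_3(r)\}$.
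\end{proof}

We turn to the lower bounds, where \eqref{lb2} is obtained on the way to \eqref{lb3}.

\begin{proof}[Proof of \eqref{lb2} and Theorem \ref{thm:lower}]
If $\theta=0$, then $W$ vanishes, so let $\theta>0$. Place $K$ in $\B$ so that its vertical breadth is $w$, and take $q^1,q^2,q^3$ from Proposition \ref{prop:opt}\,a). No two of them are antipodal, as $D<2$. After renumbering and reflecting in the vertical axis, $q^2$ and $q^3$ lie in the closed right half-plane, and $-q^1$ lies on the arc between them. After reflecting in the horizontal axis and exchanging $q^2,q^3$ if necessary,
\[
q^1=-e(\psi),\quad q^2=e(-\sigma),\quad q^3=e(\tau),\qquad
-\frac\pi2\le-\sigma<\psi<\tau\le\frac\pi2,\quad \psi\ge0 .
\]
By \eqref{eq:chord}, the conditions $\|q^1-q^i\|\le2\cos\theta$ for $i=2,3$ say that $\psi+\sigma\ge2\theta$ and $\tau-\psi\ge2\theta$. With $\omega:=\theta-\psi\le\theta$ this reads
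\begin{equation}\label{eq:arcs}
\sigma\ge\theta+\omega,\qquad \tau\ge3\theta-\omega\ge2\theta .
\end{equation}
Comparing the heights of the three points, we find
\begin{equation}\label{eq:heights}
w\ge\sin\tau+\max\{\sin\sigma,\sin\psi\}.
\end{equation}
If $\omega\ge0$, this gives $w\ge W(\omega)\ge W(0)$. If $\omega<0$, then $\tau>3\theta$ and $\psi>\theta$, and again $w\ge W(0)$. This proves \eqref{lb2}.

By Lemma \ref{lem:angles}, the inequality \eqref{lb3} follows from \eqref{lb2} if $\beta\le0$, and from \eqref{lb1} if $\beta>\theta$. So let $0<\beta\le\theta$, in which case $0\le t\le1$. If $\omega\ge\beta$, then $w\ge W(\omega)\ge W(\beta)$. If $\max\{\sigma,\psi\}\ge2\theta$, then $w\ge2\sin(2\theta)\ge W(\beta)$ by \eqref{eq:arcs} and \eqref{eq:heights}. It remains to treat the case
\[
-\theta<\omega<\beta,\qquad 0\le\psi<2\theta,\qquad 0<\sigma<2\theta .
\]

We compare the center $c$ of an inball with the point $z:=t(\sin\omega,\cos\omega)$. Since $\theta\le\sigma-\omega\le3\theta\le\pi/2$, Lemma \ref{lem:angles}\,a) gives
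\[
\|z-q^1\|^2=1+t^2+2t\sin\theta=\rho^2,\qquad
\|z-q^2\|^2=1+t^2+2t\sin(\sigma-\omega)\ge\rho^2 .
\]
Moreover, $|z_1|\le\sin\theta\le1/2\le\cos(2\theta)$, so that
\[
q^1_1\le z_1\le q^2_1\qquad\text{and}\qquad q^1_2,\,q^2_2\le0\le z_2 .
\]
Hence every point higher than $z$ has distance greater than $\rho$ from $q^1$ (if it is not to the left of $z$) or from $q^2$ (if it is). But $\|c-q^i\|\le D-r=\rho$ for each $i$. Thus $c_2\le z_2=t\cos\omega$. Comparing $q^3$ with the lowest point of the inball, we obtain
\[
w\ge\sin\tau-(c_2-r)\ge g(\omega),\qquad\text{where }\ g(\eta):=\sin(3\theta-\eta)+r-t\cos\eta .
\]

Finally, $g'(\eta)=t\sin\eta-\cos(3\theta-\eta)\le0$ on $[\omega,\beta]$. For $\eta\le0$ this holds because $0\le3\theta-\eta\le\tau\le\pi/2$. For $\eta\ge0$ it holds because $\cos(3\theta-\eta)\ge\cos(\pi/2-\eta)=\sin\eta$. Using Lemma \ref{lem:angles}\,a) once more, we conclude that
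\[
w\ge g(\beta)=\sin(3\theta-\beta)+\sin(\theta+\beta)=W(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
We have shown that every attained triple belongs to $P$. Conversely, let $x\in P\setminus\{b\}$. Since $P$ is compact, the ray from $b$ through $x$ has a last point $y=(r,w,D)$ in $P$, and $x\in[y,b]$. By Lemma \ref{lem:fill}\,a) it suffices to attain $y$.

If $r=0$, then $w=0$ by \eqref{ub2} and $D=2$ by \eqref{lb2}, so a segment attains $y$. Let $r>0$. The inequalities \eqref{lb1}, \eqref{ib1}, \eqref{ub1} and \eqref{ib2} are linear, hold at $x$, and are equalities at $b$. They therefore hold on the whole ray. If the other five were strict at $y$, then by continuity the ray would stay in $P$ beyond $y$. So one of them is an equality, and $y$ is attained by one of the Lemmas \ref{lem:ub3}--\ref{lem:jung}.
\end{proof}

\section{Final remarks}\label{s:final}

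First, Theorem \ref{thm:complete} answers the question for the range of the width. For $(r,D)$ as in \eqref{eq:range}, the widths of the bodies with inradius $r$, diameter $D$ and circumradius $1$ are exactly the numbers $w$ with
\[
\max\{2r,\,W(0),\,W(\beta)\}\le w\le\min\{r+1,\,U_2(r),\,U_3(r)\}.
\]
The proof also shows that each such value is taken by a rescaled outer parallel body of a segment or of a body from Section \ref{s:facets}, or by the disc.

\medskip

Second, the facets, edges and vertices of the diagram are the parts of $P$ on which one or several of the nine inequalities are equalities. They are thus determined by Theorem \ref{thm:complete} and need not be known in advance. Names and pictures of bodies representing them can be found in \cite{BG}. That paper also discusses informally which other bodies are mapped to a given boundary point, a question which is not part of the theorem and which we have not pursued.

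\end{document}
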